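\documentclass[11pt,reqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ep}{\epsilon}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\rs}{\left\lceil2\sqrt{s}\,\right\rceil}

\title{A short proof of the tiling theorem for bipartite graphs\\ with asymmetric minimum degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G[U,V]$ be a bipartite graph with $n=ms$ vertices in each part, and let $\delta_U$ and $\delta_V$ be the minimum degrees of the two parts. Czygrinow and DeBiasio proved that if $n$ is large, both minimum degrees are linear in $n$, and $\delta_U+\delta_V\geq n+3s-5$, then $G$ has $m$ vertex disjoint copies of $K_{s,s}$. Their proof uses the Regularity Lemma, the Blow-up Lemma, a theorem of Zhao and a long case analysis.

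We give a short proof which relies only on Hall's theorem and the K\H{o}v\'ari--S\'os--Tur\'an theorem. It also yields their second theorem, that a smaller degree sum is enough when $\delta_U$ and $\delta_V$ are far apart, in a wider range.
\end{abstract}

\section{Introduction}

An \emph{$H$-packing} of a graph $G$ is a family of vertex disjoint copies of $H$ in $G$, and $G$ can be \emph{tiled} with $H$ if some $H$-packing covers every vertex. Throughout, $G=G[U,V]$ is a bipartite graph with $|U|=|V|=n$, and $\delta_U$ and $\delta_V$ are the smallest degrees occurring in $U$ and in $V$. The first result on tiling such graphs is a well-known corollary of Hall's theorem.

\begin{theorem}[Hall \cite{H}]\label{hall}
If $\delta_U+\delta_V\geq n$, then $G$ has a perfect matching.
\end{theorem}

For $K_{s,s}$ with $s\geq2$, the exact minimum degree threshold is due to Zhao. The threshold for $K_{s,t}$ was then found by Hladk\'y and Schacht \cite{HS} and by Czygrinow and DeBiasio \cite{CD1}.

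\begin{theorem}[Zhao \cite{Z}]\label{zhao}
Fix $s\geq 2$ and let $n=ms$ be sufficiently large. Suppose that either $m$ is even and $\delta(G)\geq \frac n2+s-1$, or $m$ is odd and $\delta(G)\geq\frac{n+3s}{2}-2$. Then $G$ can be tiled with $K_{s,s}$.
\end{theorem}

Czygrinow and DeBiasio went on to allow the two parts to have different minimum degrees. Their main theorem is the subject of this paper. An example from \cite{Z} shows that its constant $3s-5$ cannot be lowered.

\begin{theorem}[Czygrinow, DeBiasio \cite{CD2}]\label{main1}
Fix $s\geq 2$ and $0<\lambda<\frac12$, and let $n=ms$ be sufficiently large. If $\delta_V\geq\delta_U\geq\lambda n$ and $\delta_U+\delta_V\geq n+3s-5$, then $G$ can be tiled with $K_{s,s}$.
\end{theorem}

They also showed that less is needed when the two degrees are far apart.

\begin{theorem}[Czygrinow, DeBiasio \cite{CD2}]\label{main2}
Fix $s\geq 2$ and $0<\lambda<\frac12$, and let $n=ms$ be sufficiently large. Suppose $\delta_V\geq\delta_U\geq\lambda n$, and put $k_1=\floor{\delta_U/s}-1$ and $k_2=m-k_1$. If an integer $0\leq d\leq s-\rs+1$ satisfies $k_2\geq(s-d)k_1$ and $\delta_U+\delta_V\geq n+2s-\rs+d$, then $G$ can be tiled with $K_{s,s}$.
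\end{theorem}

In \cite{CD2} the number $\rs$ is written as $2\lceil\sqrt s\,\rceil-c(s)$. There $s=p^2+q$ with $0\leq q\leq 2p$, and $c(s)$ is $1$ if $1\leq q\leq p$ and $0$ otherwise. Both expressions equal $2p$, $2p+1$ or $2p+2$ according as $q=0$, $1\leq q\leq p$ or $q>p$.

We prove Theorem \ref{main1} together with the following extension of Theorem \ref{main2}.

\begin{theorem}\label{main3}
Fix integers $s\geq2$ and $0\leq d\leq s-2$, fix $0<\lambda<\frac12$, and let $n=ms$ be sufficiently large. If
\[
\lambda n\leq\delta_U\leq\Big(\frac{d+1}{s+d}-\lambda\Big)n\qquad\text{and}\qquad \delta_U+\delta_V\geq n+2s-\rs+d,
\]
then $G$ can be tiled with $K_{s,s}$.
\end{theorem}

To deduce Theorem \ref{main2}, observe that its hypotheses give $d\leq s-2$ and $\delta_U\leq\frac{n}{s-d+1}+2s$. Moreover $\frac1{s-d+1}<\frac{d+1}{s+d}$, because $(d+1)(s-d+1)-(s+d)=d(s-d-1)+1>0$. So Theorem \ref{main3} applies with a small enough $\lambda$.

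Most of the work in \cite{CD2} concerns graphs with $\delta_U\approx\delta_V$ that are close to an extremal example. There the case $\delta_U=\delta_V$ is referred to Theorem \ref{zhao}, the case $s=2$ has its own proof, and $s\geq3$ takes eighteen cases, many of them subdivided. We replace all of this by Section \ref{balanced}, which treats every $s\geq2$ at once, does not use Theorem \ref{zhao}, and ends in three short cases. The saving comes from a system of weights which accounts for all the routine adjustments in advance (Claim \ref{weights}), and from one general count of common neighbors (Claim \ref{transfer}). For graphs far from the extremal examples, a direct argument replaces the Regularity and Blow-up Lemmas.

Several ideas are borrowed. The division into an extremal and a non-extremal case, the pre-processing, and the use of stars to move vertices go back to Zhao \cite{Z}. The edge minimality argument and a version of Claim \ref{middle} appear in \cite{CD1}. Section \ref{unbalanced} follows the plan of the corresponding section of \cite{CD2}, and copies of the shape produced by Claim \ref{transfer} are built in several individual cases there. Large complete partite graphs have been used in place of regular pairs by Levitt, S\'ark\"ozy and Szemer\'edi \cite{LSS}, by Lang \cite{L}, and by Lang and Sanhueza-Matamala \cite{LS}. Enlarging a packing by cutting it into smaller pieces is in the spirit of Koml\'os \cite{K}, and the exchanges in Claim \ref{chain} are a form of the reachability of Lo and Markstr\"om \cite{LM}. The only results we use without proof are Theorems \ref{hall} and \ref{kst}.

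From now on a \emph{copy} means a copy of $K_{s,s}$ unless we say otherwise. We write $\deg(x,A)$ for the number of neighbors of $x$ in $A$, $e(A,B)$ for the number of edges between $A$ and $B$, and $N(S)$ for the set of common neighbors of $S$.

\section{Non-extremal Case}

In this section we tile every graph which has no large sparse pair.

\begin{theorem}\label{nonextremal}
Fix $s\geq2$ and $0<\alpha<1$, and let $n=ms$ be sufficiently large. Let $a$ be an integer with $\delta_U\geq a$ and $\delta_V\geq n-a$. If
\begin{equation}\label{dense}
e(X,Y)>\alpha n^2\quad\text{for all $X\subseteq U$ and $Y\subseteq V$ with $|X|=a$ and $|Y|=n-a$,}
\end{equation}
then $G$ can be tiled with $K_{s,s}$.
\end{theorem}

We first cover almost all of $G$ by large complete bipartite graphs, and then insert the remaining vertices into them.

\subsection{Packing with Large Complete Bipartite Graphs}

\begin{theorem}[K\H{o}v\'ari, S\'os, Tur\'an \cite{KST}]\label{kst}
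For all $r\geq1$ and $\theta>0$ there is $R(r,\theta)$ such that every bipartite graph with parts $A,B$ of size at least $R(r,\theta)$ and with at least $\theta|A||B|$ edges contains $K_{r,r}$.
\end{theorem}

\begin{lemma}\label{almost}
Fix $k\geq1$ and $\beta>0$, and let $n$ be sufficiently large. If $\delta_U+\delta_V\geq n$, then some $K_{k,k}$-packing covers all but at most $\beta n$ vertices in each part of $G$.
\end{lemma}

\begin{proof}
Let $\theta=\beta/8$ and $r_0=k$, and let $r_{i+1}$ be the least multiple of $r_i$ which is at least $R(r_i,\theta)$. Let $f(r)$ be the largest number of vertices of $U$ covered by a $K_{r,r}$-packing. Since $0\leq f\leq n$, there is $i\leq1/\theta$ with $f(r_i)\leq f(r_{i+1})+\theta n$. Put $r=r_i$ and $R=r_{i+1}$.

Take a largest $K_{R,R}$-packing, with members $(A_j,B_j)$ for $j\geq1$, and let $A_0\subseteq U$ and $B_0\subseteq V$ be the uncovered sets. Apply the following operations for as long as possible. Each time, the chosen vertices are deleted from the sets which contained them.
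\begin{itemize}
\item If $G[A_0,B_0]$ contains a $K_{r,r}$, set it aside.
\item If for some $j\geq1$ both $G[A_0,B_j]$ and $G[A_j,B_0]$ contain a $K_{r,r}$, set aside one from each.
\end{itemize}
Each operation lowers $|A_0|=|B_0|$ by $r$, and keeps $|A_j|=|B_j|$ divisible by $r$ for $j\geq1$. So everything outside $A_0\cup B_0$ can always be tiled with $K_{r,r}$, and hence with $K_{k,k}$. By the choice of $i$, the size of $A_0$ drops by at most $\theta n$ in total. Therefore at most $2\theta n$ vertices of each part are set aside.

Suppose that $|A_0|>\beta n$ at the end. We bound the sum of the average degree in $A_0$ and the average degree in $B_0$. The vertices set aside contribute at most $4\theta n$. The edges of $G[A_0,B_0]$ contribute at most $2\theta n$, by Theorem \ref{kst}. For each $j\geq1$, one of $G[A_0,B_j]$ and $G[A_j,B_0]$ has no $K_{r,r}$. By Theorem \ref{kst}, applied after padding $B_j$ or $A_j$ to size $R$ with isolated vertices, that graph contributes at most $\theta R$. The other contributes at most $|A_j|$. There are at most $n/R$ indices $j\geq 1$, so
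\[
\delta_U+\delta_V\leq 7\theta n+\sum_{j\geq1}|A_j|\leq 7\theta n+n-\beta n<n,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{nonextremal}}

\begin{proof}
Fix a multiple $k$ of $s$ with $k\geq10s^2/\alpha$, and apply Lemma \ref{almost} with $\beta=\alpha/(60k)$. Call the members of the packing \emph{blocks}. A vertex \emph{sees} a block if it has at least $s^2$ neighbors in it. Thus every vertex has at most $s^2n/k\leq\alpha n/10$ neighbors in blocks which it does not see.

The two parts contain the same number of uncovered vertices, and this number is a multiple of $s$. We insert these vertices in rounds. Each round handles $s$ vertices from each part and uses $4s+1$ new blocks. So at all times, at most $\beta n+5\beta kn\leq\alpha n/10$ vertices of each part lie outside the unused blocks. To begin a round, choose an unused block $T$ and declare it used.

\begin{claim}\label{chain}
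For every uncovered vertex $x$ there are distinct unused blocks $T',T''$ and vertices $x'\in T'$, $x''\in T''$, in the same part as $x$, such that $x$ sees $T'$, $x'$ sees $T''$, and $x''$ sees $T$.
\end{claim}

\begin{proof}
The hypotheses are unchanged if we swap $U$ with $V$ and $a$ with $n-a$, so assume $x\in U$. Let $X$ consist of the vertices of $U$ in the unused blocks that $x$ sees. Blocks are balanced and $\deg(x)\geq a$, so $|X|\geq a-\alpha n/5$.

Suppose that $p$ vertices of $U$ see $T$. Counting the edges at the $k$ vertices of $T$ in $V$ gives $k(n-a)\leq kp+s^2n$, so $p\geq n-a-\alpha n/10$. Let $Y$ consist of the vertices of $V$ in the unused blocks which contain one of these $p$ vertices. Then $|Y|\geq n-a-\alpha n/5$.

By \eqref{dense} we have $e(X,Y)\geq\alpha n^2-2\alpha n^2/5$, so some $x'\in X$ has more than $\alpha n/2$ neighbors in $Y$. At most $k+\alpha n/10$ of them lie in its own block $T'$ or in blocks which it does not see. Hence $x'$ sees a block $T''\neq T'$ which meets $Y$, and the definition of $Y$ provides $x''$.
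\end{proof}

Apply the claim in turn to the $2s$ vertices $x$ of the round. Each time, move $x$ into $T'$, $x'$ into $T''$ and $x''$ into $T$, and declare $T'$ and $T''$ used. Each of $T'$ and $T''$ has exchanged one vertex, and at the end of the round $T$ has gained $s$ vertices in each part.

In each of these blocks, give the new vertices pairwise disjoint sets of $s$ neighbors among the original vertices. This is possible because at most $s$ new vertices lie in each part and all of them see the block. As $k\geq2s^2$, each resulting star can be completed to a copy by $s-1$ further original vertices, disjointly. What remains of the block is a balanced complete bipartite graph whose parts have size divisible by $s$. So after the last round every vertex lies in a block, and every block can be tiled.
\end{proof}

\section{Extremal Case}

We now prove Theorems \ref{main3} and \ref{main1}. Choose constants
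\[
1/n\ll\ep\ll\eta\ll\lambda,1/s,
\]
each sufficiently small in terms of those to its right. Constants implicit in $O(\cdot)$ depend only on $s$. In both proofs we will specify integers $a$ and $b$ such that
\begin{equation}\label{ab}
\delta_U\geq a,\qquad\delta_V\geq b,\qquad\lambda n\leq a\leq b,\qquad n\leq a+b\leq n+3s.
\end{equation}
By Theorem \ref{nonextremal} with $\alpha=\ep^2$, we may then assume that there are partitions $U=X_1\cup X_2$ and $V=Y_1\cup Y_2$ with
\[
|X_1|=|Y_1|=a,\qquad|X_2|=|Y_2|=n-a,\qquad e(X_1,Y_2)\leq\ep^2n^2.
\]
All four sets have size at least $\lambda n$.

\subsection{Pre-processing}

Every vertex of $X_1$ has degree at least $|Y_1|$, and every vertex of $Y_2$ has degree at least $|X_2|$. So each of $G[X_1,Y_1]$ and $G[X_2,Y_2]$ is missing at most $e(X_1,Y_2)\leq\ep^2n^2$ edges. Call a vertex of $G[X_i,Y_i]$ \emph{typical} if it lies in at most $\ep n$ of these missing edges. Each of the four sets contains at most $\ep n$ vertices which are not typical.

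For $i=1,2$ define the \emph{classes}
\[
U_i=\{u\in U:\deg(u,Y_{3-i})<\eta n\},\qquad V_i=\{v\in V:\deg(v,X_{3-i})<\eta n\}.
\]
They are disjoint, since all degrees exceed $2\eta n$. Let $U_0=U\setminus(U_1\cup U_2)$ and $V_0=V\setminus(V_1\cup V_2)$.

\begin{claim}\label{pre}
For $i=1,2$ the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|U_i\setminus X_i|,\ |V_i\setminus Y_i|\leq\ep n$.
\item $|X_1\setminus U_1|,\ |Y_2\setminus V_2|\leq\ep n$.
\item $G[U_i,V_{3-i}]$ has maximum degree at most $2\eta n$.
\end{enumerate}
\end{claim}

\begin{proof}
No vertex counted in (i) is typical. Each set in (ii) has size at most $e(X_1,Y_2)/(\eta n)\leq\ep n$. Part (iii) follows from (i) and the definition of the classes.
\end{proof}

\subsection{Idea of the Proof}

We want to split $G$ into two nearly complete balanced bipartite graphs, whose parts have sizes $\ell_1$ and $\ell_2$ divisible by $s$. The vertices of $U_0\cup V_0$ can be placed in either graph. So the only obstacle is that $U_i$ or $V_i$ may have more than $\ell_i$ vertices (Lemma \ref{finish}). We overcome it by removing a few copies first.

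A vertex of $U_1$ with $s$ neighbors in $V_2$ can be covered by a copy which otherwise lies in the second graph. When $b$ is much larger than $a$, fewer than $s$ neighbors will do, at the cost of some vertices outside $V_2$, and we only have to compute this cost. When $b$ is close to $a$, stars with $s$ leaves bring each class down to a threshold determined by the degrees. After that, fewer than $s$ vertices of $V$ still have to be moved. For these we use the fact that any two vertices of $V$ have at least $2b-n$ common neighbors.

\subsection{Preliminary Lemmas}

Call $U_i$ and $V_{3-i}$ \emph{opposite} classes. An \emph{$r$-star at} a class $C$ is a star with its center in $C$ and $r$ leaves in the opposite class.

\begin{fact}\label{star}
Let $C$ and $D$ be opposite classes, let $r\geq1$, and let $Z$ be a set of vertices. If $e(C,D)-(r-1)|C|>2\eta n|Z|$, then there is an $r$-star at $C$ which avoids $Z$.
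\end{fact}

\begin{proof}
By Claim \ref{pre}(iii), more than $(r-1)|C|$ edges of $G[C,D]$ avoid $Z$.
\end{proof}

\begin{lemma}\label{finish}
Let $\mathcal K$ be a family of at most $\sqrt\ep\,n$ disjoint copies, with vertex set $W$. Let $\ell_1,\ell_2$ be multiples of $s$ with $\ell_1+\ell_2=n-s|\mathcal K|$. If $|U_i\setminus W|\leq\ell_i$ and $|V_i\setminus W|\leq\ell_i$ for $i=1,2$, then $G$ can be tiled with $K_{s,s}$.
\end{lemma}

\begin{proof}
Take $\ell_1$ as small as the hypotheses allow. By Claim \ref{pre} we then have $\ell_i=|X_i|+O(\sqrt\ep\,n)$ for $i=1,2$. Partition $U\setminus W$ into the sets $A_i=(U_i\cup(U_0\cap X_i))\setminus W$. If some $|A_i|$ exceeds $\ell_i$, move vertices of $U_0$ from $A_i$ to $A_{3-i}$ until $|A_i|=\ell_i$. This is possible because $|U_i\setminus W|\leq\ell_i$. In the same way partition $V\setminus W$ into sets $B_i$ of size $\ell_i$. The sets $A_i$ and $B_i$ differ from $X_i$ and $Y_i$ in $O(\sqrt\ep\,n)$ vertices. We tile each $G[A_i,B_i]$.

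Call a vertex of $A_i\cup B_i$ \emph{good} if it is a typical vertex of $X_i\cup Y_i$, and \emph{bad} otherwise. There are $O(\sqrt\ep\,n)$ bad vertices. None of them lies in $U_{3-i}\cup V_{3-i}$, so each has at least $\eta n$ neighbors in $X_i\cup Y_i$. For each bad vertex in turn, choose $s$ unused good neighbors, and then $s-1$ unused good common neighbors of those $s$ vertices. This covers the bad vertices by disjoint copies and uses $O(\sqrt\ep\,n)$ vertices.

The remaining graph has parts of equal size $n'\geq\lambda n/2$, divisible by $s$, and each of its vertices has at most $\ep n$ non-neighbors in the other part. Divide its part in $U$ into sets of size $s$, and keep an edge $uv$ only if $v$ is adjacent to the whole set containing $u$. All degrees remain at least $n'-s\ep n\geq n'/2$, so Theorem \ref{hall} gives a perfect matching. Each of the sets forms a copy with its $s$ partners.
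\end{proof}

\subsection{Case $b\gg a$}\label{unbalanced}

\begin{proof}[Proof of Theorem \ref{main3}]
Put $t=2s-\rs$. Since $2\sqrt s\leq s+1$, we have $t\geq s-1$. Take $a=\delta_U$ and $b=n+t+d-a$. As $\frac{d+1}{s+d}\leq\frac12$, we have $b-a\geq2\lambda n$, and \eqref{ab} holds. Moreover
\begin{equation}\label{cross}
\deg(v,X_2)\geq b-a\geq2\lambda n\quad\text{for all }v\in V.
\end{equation}
Hence $V_1=\emptyset$. Also $e(X_2,Y_1)\geq2\lambda^2n^2$, so $|X_2\setminus U_2|\geq(2\lambda^2-\eta)n$, and thus $|U_2|\leq n-a-\lambda^2n$. Consequently, whenever $\ell_i=|X_i|+O(\ep n)$ for $i=1,2$, we need to check only the conditions on $U_1$ and $V_2$ in Lemma \ref{finish}.

Write
\[
|U_1|=L+y,\qquad|V_2|=n-L-z,\qquad\text{where $s$ divides $L$ and }0\leq z\leq s-1.
\]
By Claim \ref{pre}, $L=a+O(\ep n)$ and $y=O(\ep n)$. If $y\leq0$, then Lemma \ref{finish} applies with $\mathcal K=\emptyset$ and $\ell_1=L$. So assume $y\geq1$.

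Every vertex of $U_1$ has at least $h:=a-n+|V_2|$ neighbors in $V_2$, and every vertex of $V_2$ has at least $g:=b-n+|U_1|$ neighbors in $U_1$. We have
\begin{equation}\label{hg}
h+g=t+d+y-z\geq y.
\end{equation}
In particular $\max\{h,g\}\geq y/2$, so $e(U_1,V_2)\geq\lambda yn/4$.

\begin{claim}\label{r}
There is an integer $1\leq r\leq s$ with $(s-r)y\leq z$ and $e(U_1,V_2)\geq(r-1+\lambda)|U_1|$.
\end{claim}

\begin{proof}
If $h\geq s$, take $r=s$. If $g\geq d+1$, then $r=s$ works again. Indeed, the upper bound on $\delta_U$ gives $(d+1)(n-a)\geq(s-1)a+2\lambda n$, and so
\[
e(U_1,V_2)\geq(d+1)|V_2|\geq(s-1+\lambda)|U_1|.
\]
Otherwise $h\leq s-1$ and $g\leq d$. Then \eqref{hg} gives $h\geq t+y-z\geq1$, and we take $r=h$. The bound on $e(U_1,V_2)$ is immediate. With $x=s-h$, the inequality $h\geq t+y-z$ reads
\[
(x+s-1-z)+y\leq\rs-1<2\sqrt s.
\]
By the AM--GM inequality, $(x+s-1-z)y<s$. Hence $xy+(s-1-z)\leq s-1$, that is, $xy\leq z$.
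\end{proof}

For this $r$ we have
\[
e(U_1,V_2)-(r-1)|U_1|\geq\frac\lambda s\,e(U_1,V_2)\geq\frac{\lambda^2yn}{4s}>2\eta n(s+1)y.
\]
So by Fact \ref{star} we can greedily choose $y$ disjoint $r$-stars at $U_1$.

We extend these stars one at a time to disjoint copies, using $O(\ep n)$ vertices in all. Consider a star with center $u$ and leaf set $S$. Each vertex of $V_2$ has at most $\eta n$ non-neighbors in $X_2$. So by \eqref{cross}, every vertex of $V$ has at least $\lambda n$ unused neighbors in $N(S)$. Also $u$ has at least $\lambda n/2$ unused neighbors. By Theorem \ref{kst} there is a $K_{s,s}$ between the unused vertices of $N(S)$ and the unused neighbors of $u$. We complete the star with $s-1$ of its vertices in $U$ and $s-r$ of its vertices in $V$.

Let $W$ be the vertex set of the $y$ copies. Then $|U_1\setminus W|\leq L$, and
\[
|V_2\setminus W|\leq n-L-z-ry\leq n-L-sy.
\]
So Lemma \ref{finish} applies with $\ell_1=L$ and $\ell_2=n-L-sy$.
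\end{proof}

\subsection{Case $b\approx a$}\label{balanced}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $\ep$ and $\eta$ as they would be chosen for $\lambda=1/3$. If $\delta_U\leq(\frac12-\ep^2)n$, apply Theorem \ref{main3} with $d=s-2$ and with $\min\{\lambda,\ep^2\}$ in place of $\lambda$. Its degree sum condition holds because $\rs\geq3$. Otherwise put
\[
a=\min\Big\{\delta_U,\floor{\tfrac{n+3s-5}2}\Big\},\qquad b=n+3s-5-a.
\]
Then \eqref{ab} holds with $\lambda=1/3$, and $b-a\leq3\ep^2n$. Before choosing the sets $X_i$ and $Y_i$, delete edges until $G$ is minimal subject to $\delta_U\geq a$ and $\delta_V\geq b$.

Now every edge has an end in $U$ of degree exactly $a$ or an end in $V$ of degree exactly $b$. Let $x\in X_2\cup Y_1$ be such an end, and suppose that it lies in $\mu$ missing edges of $G[X_2,Y_2]$ or $G[X_1,Y_1]$. Then $x$ has degree at most $\mu+3\ep^2n$ in $G[X_2,Y_1]$. Summing over $x$ gives $e(X_2,Y_1)=O(\ep^2n^2)$. So $|X_2\setminus U_2|,|Y_1\setminus V_1|\leq\ep n$, just as in Claim \ref{pre}(ii).

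Define the \emph{thresholds}
\[
\tau_U=n-b+s-1,\qquad\tau_V=n-a+s-1.
\]
Both are $n/2+O(\ep n)$, and
\begin{equation}\label{tau}
\tau_U\leq\tau_V,\qquad\tau_U+\tau_V=n-s+3.
\end{equation}
Each class now differs from the corresponding $X_i$ or $Y_i$ by at most $\ep n$ vertices in either direction. Together with the degree conditions, this gives the following for $i=1,2$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $|U_i|$ and $|V_i|$ are within $2\ep n$ of $n/2$.
\item\label{P2} Every vertex of $G[U_i,V_i]$ has at most $2\eta n$ non-neighbors in the other part of this graph.
\item\label{P3} Every vertex of $U_0$ has at least $\eta n/2$ neighbors in $V_i$.
\item\label{P4} $\deg(v,U_i)\geq s-1+|U_i|-\tau_U$ for all $v\in V$, and $\deg(u,V_i)\geq s-1+|V_i|-\tau_V$ for all $u\in U$.
\end{enumerate}
From here on the indices $1$ and $2$ play symmetric roles.

We give each class a \emph{weight}, which is a size to which stars can reduce it. If $|U_i|\geq\tau_U$ and there is an $s$-star at $U_i$, then we \emph{reserve} one such star. Stars reserved at $U_1$ and at $U_2$ are automatically disjoint. Put
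\[
w(U_i)=\begin{cases}\tau_U-1&\text{if a star is reserved at }U_i,\\|U_i|&\text{otherwise,}\end{cases}
\qquad\qquad w(V_i)=\min\{|V_i|,\tau_V\}.
\]
The first claim says that weights may replace sizes in Lemma \ref{finish}.

\begin{claim}\label{weights}
Let $\mathcal K$ be a family of fewer than $s$ disjoint copies whose vertex set $W$ avoids the reserved stars. Let $\ell_1,\ell_2$ be multiples of $s$ with $\ell_1+\ell_2=n-s|\mathcal K|$. If $w(C)-|C\cap W|\leq\ell_i$ for $i=1,2$ and $C\in\{U_i,V_i\}$, then $G$ can be tiled with $K_{s,s}$.
\end{claim}

\begin{proof}
Define the \emph{excess} of $C\in\{U_i,V_i\}$ to be $|C\setminus W|-\ell_i$. It is at most $|C|-w(C)$. The excesses of $U_1$ and $U_2$ have sum at most $0$, and so do those of $V_1$ and $V_2$. Thus at most two classes have positive excess.

We first find disjoint $s$-stars avoiding $W$, as many at each of these classes as its excess. For such a class $C$, let $k_C\geq0$ be the amount by which $|C|$ exceeds its threshold. By the definition of the weights, it is enough to find $k_C$ stars at $C$ in addition to any reserved one. Choose them greedily, starting with the class for which $k_C$ is smaller. Whenever a star at $C$ is needed we have $k_C\geq1$, and the set $Z$ to be avoided consists of $W$, the reserved stars and at most $2k_C$ other stars. So $|Z|=O(k_C)$. If $D$ is opposite to $C$, then \ref{P4} and \ref{P1} give
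\[
e(C,D)-(s-1)|C|\geq k_C|D|-4s\ep n\geq k_Cn/3>2\eta n|Z|,
\]
and Fact \ref{star} provides the star.

Keep exactly as many stars as are required. There are $O(\ep n)$ of them, so by \ref{P2} they extend to disjoint copies avoiding $W$: a star at $U_i$ receives $s-1$ vertices of $U_{3-i}$, and a star at $V_i$ receives $s-1$ vertices of $V_{3-i}$. Add each such copy to $\mathcal K$ and lower $\ell_{3-i}$ by $s$. This passes one unit of excess from $U_i$ to $U_{3-i}$, or from $V_i$ to $V_{3-i}$, and changes no other excess. In the end no excess is positive, and Lemma \ref{finish} applies.
\end{proof}

\begin{claim}\label{tight}
We have $w(U_i)\leq\tau_U$. If equality holds, then no star is reserved at $U_i$, $|V_{3-i}|\leq|U_i|=\tau_U$, and some vertex of $V_{3-i}$ has exactly $s-1$ neighbors in $U_i$.
\end{claim}

\begin{proof}
Suppose $w(U_i)\geq\tau_U$. Then $|U_i|=w(U_i)$ and there is no $s$-star at $U_i$. By \ref{P4} and \ref{P1},
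\[
(s-1+|U_i|-\tau_U)|V_{3-i}|\leq e(U_i,V_{3-i})\leq(s-1)|U_i|<s|V_{3-i}|.
\]
So $|U_i|=\tau_U$ and $|V_{3-i}|\leq|U_i|$. Also some vertex of $V_{3-i}$ has fewer than $s$ neighbors in $U_i$, and by \ref{P4} it has exactly $s-1$.
\end{proof}

Suppose that $a=b$. Then $2\tau_U=2\tau_V=(m-1)s+3$, so $m$ is even and $s\geq3$. Hence all weights are at most $n/2$, and Claim \ref{weights} applies with $\mathcal K=\emptyset$ and $\ell_1=\ell_2=n/2$.

From now on let $a<b$. Then $2b-n\geq3s-4$, so
\begin{equation}\label{common}
\text{any two vertices of $V$ have at least $3s-4$ common neighbors.}
\end{equation}
Also $2\tau_U\leq n-s+2$ by \eqref{tau}. Distinguishing whether or not $w(U_i)=\tau_U$, we get from Claim \ref{tight} that
\begin{equation}\label{diag}
w(U_i)+w(V_{3-i})\leq\max\{2\tau_U,\ \tau_U-1+\tau_V\}=n-s+2.
\end{equation}
The next two claims use \eqref{common} to find copies which meet both $V_1$ and $V_2$.

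\begin{claim}\label{transfer}
Let $Z$ be a set of at most $2s^2$ vertices with $|Z\cap U_0|\leq s-2$. Let $v\in V_2\setminus Z$ satisfy $\deg(v,U_1)\geq s-1$ and $\deg(v,U_1\cap Z)=0$. Then $G-Z$ contains a copy which consists of $v$, $s-1$ vertices of $V_1$, $s-1$ vertices of $U_1$, and one more vertex $u\in U$.

If moreover $Z=\emptyset$, $|U_1|=|U_2|=\tau_U$ and $\deg(v,U_1)=s-1$, then we can take $u\in U_2$.
\end{claim}

\begin{proof}
If $v$ has $s$ neighbors in $U_1$, then by \ref{P2} they have $s-1$ common neighbors in $V_1\setminus Z$, and we are done. So suppose that $S=N(v)\cap U_1$ has size $s-1$.

Let $V'$ be the set of vertices of $V_1\setminus Z$ which are adjacent to all of $S$ and to no vertex of $Z\cap U_2$. By \ref{P2} and Claim \ref{pre}(iii), $|V'|\geq n/2-O(\eta n)$. Let $D=N(v)\setminus(U_1\cup Z)$, so that $|D|\leq n/2+2\ep n$. Every common neighbor of $v$ and a vertex $v'\in V'$ lies in $S$, in $Z\cap U_0$ or in $D$. So \eqref{common} gives
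\[
\deg(v',D)\geq(3s-4)-(s-1)-(s-2)=s-1.
\]
Since $(s-1)|V'|>(s-2)|D|$, some $u\in D$ has $s-1$ neighbors in $V'$. They form the required copy with $S$, $u$ and $v$.

Under the additional hypotheses $b=|U\setminus U_1|+s-1$, so $v$ is adjacent to all of $U\setminus U_1$. By \ref{P4}, every vertex of $V'$ has at least $s-1$ neighbors in $U_2$. So the last step works with $U_2$ in place of $D$.
\end{proof}

\begin{claim}\label{middle}
Suppose that for $i=1,2$, at least $n/3$ vertices of $V_i$ have at most $s-2$ neighbors in $U_{3-i}$. Then some $s$ vertices of $U_0$ have at least $2s$ common neighbors in each of $V_1$ and $V_2$.
\end{claim}

\begin{proof}
Let $M=\lceil8s/\eta^2\rceil$ and choose $U'\subseteq U_0$ of size $\min\{|U_0|,M\}$. Let $P$ be the set of pairs in $V_1\times V_2$ which have at least $s$ common neighbors in $U'$. If $U'=U_0$, then $|P|\geq n^2/9$ by \eqref{common}, since $3s-4-2(s-2)=s$. If $|U'|=M$, then by \ref{P3} each vertex of $U'$ is a common neighbor of at least $\eta^2n^2/4$ pairs, so $M\eta^2n^2/4\leq M|P|+sn^2$. In both cases $|P|\geq\eta^2n^2/8$.

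By the pigeonhole principle, some $S\subseteq U'$ of size $s$ satisfies
\[
|N(S)\cap V_1|\cdot|N(S)\cap V_2|\geq2^{-M}\eta^2n^2/8.
\]
Each factor is at most $n$, and $n$ is large, so each is at least $2s$.
\end{proof}

We can now finish the proof. Let $L_1$ be the largest multiple of $s$ which is less than $\max\{w(U_1),w(V_1)\}$, and let $L_2=n-s-L_1$. If $w(U_2),w(V_2)\leq L_2$, then Claim \ref{weights} applies with $\mathcal K=\emptyset$ and $(\ell_1,\ell_2)=(L_1+s,L_2)$. So we may assume that
\begin{equation}\label{over}
\max\{w(U_i),w(V_i)\}>L_i\quad\text{for }i=1,2.
\end{equation}
Let $Z_0$ be the vertex set of the reserved stars. Up to symmetry there are three cases.

\medskip\noindent
\textbf{Case 1.} $w(U_1)>L_1$ and $w(U_2)>L_2$.

Here $n-s+2\leq w(U_1)+w(U_2)\leq2\tau_U\leq n-s+2$, so $w(U_i)=\tau_U=L_i+1$ for $i=1,2$. By Claim \ref{tight}, $Z_0=\emptyset$, all four weights are at most $\tau_U$, and some $v\in V_2$ satisfies the additional hypotheses of Claim \ref{transfer}. The resulting copy meets all four classes, so Claim \ref{weights} applies with $(\ell_1,\ell_2)=(L_1,L_2)$.

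\medskip\noindent
\textbf{Case 2.} $w(U_1)>L_1$ and $w(U_2)\leq L_2$.

By \eqref{over} and \eqref{diag} we have $w(U_1)=L_1+1$ and $w(V_2)=L_2+1$. Hence $w(V_1)\leq n-w(V_2)=L_1+s-1$. So one copy from Claim \ref{transfer}, with $Z=Z_0$, allows us to apply Claim \ref{weights} with $(\ell_1,\ell_2)=(L_1,L_2)$. It remains to find a suitable vertex $v$.

If $|U_1|\geq\tau_U$, then by \ref{P4} every vertex of $V_2$ has at least $s-1$ neighbors in $U_1$, and the conditions involving $Z_0$ exclude only $O(\eta n)$ of them. If $|U_1|<\tau_U$, then $Z_0$ avoids $U_1\cup V_2$, and $w(V_2)=n-s+2-|U_1|\geq\tau_V$. So \ref{P4} gives $e(U_1,V_2)\geq(s-1)|U_1|>(s-2)|V_2|$, and some $v\in V_2$ has at least $s-1$ neighbors in $U_1$.

\medskip\noindent
\textbf{Case 3.} $w(U_1)\leq L_1$ and $w(U_2)\leq L_2$.

Write $w(V_2)=L_2+j$. Then $w(V_1)\leq L_1+s-j$, so \eqref{over} gives $1\leq j\leq s-1$.

Suppose first that the hypothesis of Claim \ref{middle} holds. Since $|Z_0\cap V_i|\leq s$, there is a copy avoiding $Z_0$ with $s$ vertices in $U_0$, $s-j$ in $V_1$ and $j$ in $V_2$. Claim \ref{weights} applies with $(\ell_1,\ell_2)=(L_1,L_2)$.

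Otherwise, by symmetry, we may assume that at least $n/10$ vertices of $V_2$ have at least $s-1$ neighbors in $U_1$. Apply Claim \ref{transfer} $j$ times, each time letting $Z$ consist of $Z_0$ and the copies already found. There are at most $s-2$ of those, each with at most one vertex in $U_0$, so $Z$ is admissible. It excludes only $O(\eta n)$ choices of $v$. The $j$ copies cover $j$ vertices of $V_2$ and at least $(s-1)j$ vertices in each of $U_1$ and $V_1$. Since $w(U_1),w(V_1)\leq L_1+s-j$, Claim \ref{weights} applies with $(\ell_1,\ell_2)=(L_1+s-sj,\ L_2)$.
\end{proof}

\section{Conclusion}

The argument also reproves Theorem \ref{zhao}. For odd $m$ that theorem is a special case of Theorem \ref{main1}. For even $m$, take $a=b=n/2+s-1$ in Section \ref{balanced}. Properties \ref{P1}--\ref{P4} and Claims \ref{weights} and \ref{tight} do not depend on the exact value of $a+b$. We now have $\tau_U=\tau_V=n/2$, so Claim \ref{weights} applies with $\mathcal K=\emptyset$ and $\ell_1=\ell_2=n/2$.

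Czygrinow and DeBiasio \cite{CD2} asked whether the degree sum in Theorem \ref{main1} can be lowered to $n+3s-6$ when $\delta_V>\delta_U$. Theorem \ref{main3} with $d=s-2$ shows that $n+3s-2-\rs$ is enough whenever $\lambda n\leq\delta_U\leq(\frac12-\lambda)n$. So the answer is yes in this range for every $s\geq3$. We have not settled the question when $\delta_U=(\frac12-o(1))n$.

\end{document}
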